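\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fp}{mod}

\begin{document}

\title[Inverse limits of unit-regular rings]{Every Stably Finite Regular Ring Is an \\ Inverse Limit of Unit-Regular Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a von Neumann regular ring is an inverse limit of unit-regular rings if and only if it is stably finite. It follows that inverse limits can destroy strong separativity, and that they can destroy separativity if any regular ring at all fails to be separative. By contrast, limits of sequences with surjective connecting maps always preserve separativity, even for exchange rings.
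\end{abstract}

\maketitle

How much of the good behaviour of unit-regular rings survives in an inverse limit? Ara, Goodearl, O'Meara, Pardo and Perera raised this question in \cite{AGOPP}, with the Separativity Problem (SP) in view. That problem asks whether the implication
\[
X\oplus X\ \cong\ X\oplus Y\ \cong\ Y\oplus Y\ \Longrightarrow\ X\ \cong\ Y
\]
holds for finitely generated (f.g.) projective modules over every regular ring. Starting from an example of Bergman, they produced one regular inverse limit of unit-regular rings that is not unit-regular. They observed that any further example must be a non-unit-regular regular subring of a unit-regular ring, and such rings are hard to come by. They then asked whether an inverse limit can lose separativity, or at least strong separativity \cite[Question 8.1]{AGOPP}, and whether surjective connecting maps prevent this \cite[Question 5.3]{AGOPP}.

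We determine exactly which regular rings occur as such limits. The only restriction is the obvious one.

\begin{thmA}
For a regular ring $R$, the following are equivalent.
\begin{enumerate}
\item[(a)] $R$ is stably finite.
\item[(b)] $R$ is a subring of a unit-regular ring.
\item[(c)] $R$ is the intersection of a descending sequence of unit-regular rings.
\item[(d)] $R$ is an inverse limit of unit-regular rings in the variety $\mathbf{Reg}$.
\item[(e)] $R$ is the fixed ring of an automorphism of a unit-regular ring.
\end{enumerate}
\end{thmA}

We know of no earlier proof even of (a)$\Rightarrow$(b). The theorem answers \cite[Question 8.1]{AGOPP} affirmatively, and it shows that the question about separativity of inverse limits is \emph{equivalent} to the SP. We do not decide the SP here. Our second result answers \cite[Question 5.3]{AGOPP}, removing the hypothesis on lifting units from \cite[Theorems 5.4 and 6.8]{AGOPP}.

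\begin{thmB}
The inverse limit of a sequence of separative exchange rings, with surjective connecting maps, is a separative exchange ring. The same holds for strong separativity.
\end{thmB}

Rings are unital, modules are right modules, and $\fp R$ is the category of finitely presented (f.p.) $R$-modules. A ring is \emph{regular} if every element $a$ satisfies $a=aua$ for some $u$, and \emph{unit-regular} if $u$ can be taken to be a unit. It is \emph{stably finite} if one-sided inverses of square matrices are two-sided. It is \emph{strongly separative} if $X\oplus X\cong X\oplus Y$ implies $X\cong Y$ for f.g.\ projectives. The variety $\mathbf{Reg}$ consists of regular rings with a chosen inner inverse operation. Our general references are \cite{VNRR} and \cite{AGOP}.

The paper runs as follows. We prove Theorem A by freely adjoining unit inner inverses to $R$, and the difficulty is to show that nothing collapses. Section 1 introduces a finiteness condition on f.p.\ modules that is suited to this. Section 2 describes the f.p.\ modules over the two basic extensions we need, and Section 3, the heart of the paper, shows that both extensions preserve the condition. Theorem A is proved in Section 4 and applied in Section 5. Section 6 proves Theorem B and is independent of the rest.

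\section{The Miyata property}

The intermediate rings in our construction are far from regular, and their f.p.\ modules will only become projective later. So we need a form of stable finiteness that applies to all f.p.\ modules. We name it after Miyata \cite{Miy}, who proved that a short exact sequence of f.g.\ modules over a commutative noetherian ring splits whenever its middle term is isomorphic to the direct sum of its ends.

\begin{definition}
A ring $R$ has the \emph{Miyata property} if, for every exact sequence
\begin{equation}\label{seq}
T_1\xrightarrow{\ f\ }T_2\longrightarrow T_3\longrightarrow 0
\end{equation}
in $\fp R$ with $T_2\cong T_1\oplus T_3$, the map $f$ is a split monomorphism.
\end{definition}

The property is Morita invariant. It passes to direct limits of rings, since $f$ and the isomorphism are defined over some term of the system.

\begin{lemma}\label{L:sf}
A ring with the Miyata property is stably finite. A stably finite regular ring has the Miyata property.
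\end{lemma}

\begin{proof}
For the first statement, take $T_1=T_2=R^n$ and $T_3=0$. Over a regular ring, the kernel and image of $f$ are f.g.\ projective direct summands of $T_1$ and $T_2$. So $T_2\cong T_1\oplus T_3\cong\ker f\oplus T_2$, and stable finiteness gives $\ker f=0$.
\end{proof}

Let $\G(R)$ be the Grothendieck group of $\fp R$ with respect to direct sums. Write $\alpha\ge0$ if $\alpha=[T_1]+[T_3]-[T_2]$ for some exact sequence \eqref{seq}. These elements are closed under addition, so we obtain a preorder on $\G(R)$. It goes back to Malcolmson's work on rank functions \cite{Mal}; see \cite{HL} for a systematic treatment.

\begin{lemma}\label{L:strict}
Suppose $R$ has the Miyata property. If \eqref{seq} is exact and $[T_1]+[T_3]\le[T_2]$, then $f$ is a split monomorphism. Consequently $\le$ is a partial order, and $[T]>[T/T']\ge 0$ whenever $T\in\fp R$ and $T'$ is a nonzero f.g.\ submodule.
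\end{lemma}

\begin{proof}
We have $[T_2]-[T_1]-[T_3]=[T_1']+[T_3']-[T_2']$ for a second exact sequence, with first map $f'$. Hence for some $Z\in\fp R$,
\[
T_2\oplus T_2'\oplus Z\ \cong\ (T_1\oplus T_1'\oplus Z)\oplus(T_3\oplus T_3').
\]
Thus $f\oplus f'\oplus1_Z$ splits, and so does $f$. In particular $[T_1]+[T_3]=[T_2]$, which gives antisymmetry. For the last assertion, use the sequences $T\to T/T'\to0\to0$ and $T/T'\to0\to0\to0$.
\end{proof}

Say that an $R$-module $L$ is \emph{bounded by} $\alpha\in\G(R)$ if it is a quotient of some $M\in\fp R$ with $[M]\le\alpha$. If $L$ is itself f.p., this forces $[L]\le\alpha$.

\begin{lemma}\label{L:bound}
Let $L\subseteq L'$ be $R$-modules. If $L$ is bounded by $\alpha$ and $L'/L$ is a quotient of $C\in\fp R$, then $L'$ is bounded by $\alpha+[C]$.
\end{lemma}

\begin{proof}
Take $M\twoheadrightarrow L$ with $[M]\le\alpha$, and write $C=R^n/\sum_jr_jR$. Lift the map $R^n\to L'/L$ to $L'$. Each $r_j$ is then sent to an element of $L$, which we lift to $m_j\in M$. The f.p.\ module $M'=(M\oplus R^n)/\sum_j(r_j-m_j)R$ maps onto $L'$, and there is an exact sequence $M\to M'\to C\to0$.
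\end{proof}

\section{Two basic extensions}

Fix a field $F$. We use two inclusions $A\subset B$ of finite-dimensional $F$-algebras. In both, $B$ is semisimple and $A$ contains orthogonal idempotents $e_1,e_2,e_3$ with sum $1$.

\medskip
\noindent$\bullet$ \textbf{Type I} (adjoining an isomorphism). Here $A$ has basis $e_1,e_2,e_3$ and sits diagonally in $B=M_2(F)\times F$.

\medskip
\noindent$\bullet$ \textbf{Type II} (adjoining an inner inverse). Here $A$ has basis $e_1,e_2,e_3,a$, where $a=e_1ae_2$. We obtain $B$ by adjoining $q=e_2qe_1$ with $aqa=a$ and $qaq=q$. Thus $B\cong F\times M_2(F)\times F\times F$.

\medskip
Every $A$-module is a direct sum of copies of the one-dimensional modules $E_1,E_2,E_3$ belonging to $e_1,e_2,e_3$ and, in Type II, of the two-dimensional module $E_{12}=e_1A$. In Type I, the simple $B$-modules are $E_3$ and a module $\Sigma$ that restricts to $E_1\oplus E_2$. In Type II, the simple $B$-modules restrict to the four indecomposable $A$-modules, and we give them the same names.

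Throughout this section and the next, $R$ is an $F$-algebra \emph{with the Miyata property}, and $A\to R$ is an algebra homomorphism. We write $e_i$ and $a$ also for their images, and we assume the following.
\begin{itemize}
\item In Type I: $e_1\ne0$, $e_2\ne0$, and $[e_1R]=[e_2R]$ in $\G(R)$.
\item In Type II: $a\neq0$, and the module $C=e_1R/aR$ is nonzero.
\end{itemize}
Let $R'$ be the coproduct of $R$ and $B$ over $A$. An $R'$-module is just an $R$-module with a $B$-module structure that induces the same action of $A$.

For each indecomposable $A$-module $N$, the natural map $N\to N\otimes_AB$ is a split monomorphism of $A$-modules. We fix a complement $D=D(N)$. The possibilities are as follows.
\[
\begin{array}{c|c|c|c|c}
\text{Type}&N&N\otimes_AB&D&D\otimes_AR\\ \hline
\text{I}&E_1&\Sigma&E_2&e_2R\\
\text{I}&E_2&\Sigma&E_1&e_1R\\
\text{II}&E_1&E_1&0&0\\
\text{II}&E_{12}&E_{12}\oplus E_1&E_1&C\\
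\text{II}&E_2&E_2\oplus E_{12}&E_{12}&e_1R\\
\text{I, II}&E_3&E_3&0&0
\end{array}
\]
Our assumptions make $D\to D\otimes_AR$ injective. It splits over $A$, since each $D$ in the table is an injective $A$-module. Note also that $D\otimes_AR'=(D\otimes_AB)\otimes_BR'$ is a projective $R'$-module.

Give each finite-dimensional $B$-module $\Gamma$ a \emph{weight} $w(\Gamma)\in\G(R)$, additively. In Type I, put $w(\Sigma)=[e_1R]$ and $w(E_3)=0$. In Type II, put
\[
w(E_1)=w(E_3)=0,\qquad w(E_{12})=[C],\qquad w(E_2)=[e_1R]-[C].
\]
All weights are $\ge0$, and the last two displayed are $>0$ by Lemma \ref{L:strict}. By the table,
\begin{equation}\label{weight}
w(N\otimes_AB)=[D(N)\otimes_AR].
\end{equation}

We now describe the f.p.\ $R'$-modules. The description is in the spirit of Bergman's normal forms \cite{B74,B16} and Waldhausen's Mayer--Vietoris presentations \cite{Wal}, but we prove what we need.

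\begin{definition}
A \emph{pair} $(M,\Gamma)$ consists of $M\in\fp R$, a finite-dimensional $B$-module $\Gamma$, and an $A$-linear map $\Gamma\to M$. It \emph{presents} the $R'$-module $T$ that is universal for $R$-linear maps $M\to T$ whose composite with $\Gamma\to M$ is $B$-linear. The pair is \emph{reduced} if $\Gamma\to T$ is injective. Its \emph{value} is
\[
\rho(M,\Gamma)=[M]-w(\Gamma)\in\G(R).
\]
\end{definition}

The module presented by $(M,\Gamma)$ is the cokernel of a map
\[
\Gamma\otimes_AR'\longrightarrow(M\otimes_RR')\oplus(\Gamma\otimes_BR'),
\]
so it is f.p. Conversely, every $T\in\fp R'$ is presented by a pair. Indeed, after adding generators we may assume that each relation among the generators $t_i$ is either $R$-linear or has the form $t_ib=t_j$ with $b\in B$. Let $\Gamma$ be the free $B$-module on the $t_i$, and let $M$ be $\Gamma\otimes_AR$ modulo these relations.

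If $(M,\Gamma)$ presents $T$ and $\Gamma_0$ is a $B$-submodule of $\Gamma$, then $(M/\Gamma_0R,\,\Gamma/\Gamma_0)$ presents $T/\Gamma_0R'$. Taking $\Gamma_0=\ker(\Gamma\to T)$, we see that any pair can be replaced by a reduced one without increasing $\dim\Gamma$. For a reduced pair, $\Gamma$ is a $B$-direct summand of $T$. Hence $\Gamma\to M$ is a split monomorphism of $A$-modules.

Given a pair $(M,\Gamma)$ and an $A$-linear map $N\to M$ with $N$ indecomposable, the \emph{expansion} at $N$ is the pair
\[
\bigl(M\oplus(D\otimes_AR),\ \ \Gamma\oplus(N\otimes_AB)\bigr),
\]
where $N\otimes_AB=N\oplus D$ maps to $M\oplus(D\otimes_AR)$ in the evident way. The expansion presents the same module. For an $R$-linear map from $M$ to an $R'$-module has exactly one $R$-linear extension to $D\otimes_AR$ that is $B$-linear on $N\otimes_AB$. By \eqref{weight}, the expansion also has the same value.

\begin{lemma}\label{L:normal}
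Let $(M,\Gamma)$ be a reduced pair presenting $T$.
\begin{enumerate}
\item The map $M\to T$ is injective. As an $R$-module, $T$ is the direct sum of $M$ and modules of the form $D(N)\otimes_AR$.
\item For each finite subset $X\subseteq T$ there is a sequence of reduced pairs
\[
(M,\Gamma)=(M_0,\Gamma_0),\ (M_1,\Gamma_1),\ \dots,\ (M_n,\Gamma_n)
\]
with $X\subseteq\Gamma_n$, in which $(M_{i+1},\Gamma_{i+1})$ is the expansion of $(M_i,\Gamma_i)$ at a submodule $N_i\subseteq M_i$, and $\Gamma_i\oplus N_i$ is an $A$-direct summand of $M_i$.
\end{enumerate}
\end{lemma}

We call a sequence as in (2) a \emph{chain}, and regard its terms as subsets of $T$.

\begin{proof}
Write $M=\Gamma\oplus\bigoplus_\lambda N_\lambda$ over $A$, with each $N_\lambda$ indecomposable, and expand at all the $N_\lambda$ at once:
\[
M^{(1)}=M\oplus\bigoplus_\lambda\bigl(D(N_\lambda)\otimes_AR\bigr),\qquad
\Gamma^{(1)}=\Gamma\oplus\bigoplus_\lambda(N_\lambda\otimes_AB).
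\]
Then $M\subseteq\Gamma^{(1)}\subseteq M^{(1)}$, and $\Gamma^{(1)}$ is an $A$-direct summand of $M^{(1)}$. Repeat this countably often. The union $\bigcup M^{(k)}=\bigcup\Gamma^{(k)}$ is both an $R$-module and a $B$-module, and it has the universal property of $T$. This proves (1).

As a $B$-module, $T$ is the direct sum of $\Gamma$ and all the modules $N\otimes_AB$ that were used, and $X$ involves only finitely many of them. Each $N$ lies in the sum of $M$ and finitely many modules $D\otimes_AR$ from earlier rounds. So finitely many expansions, taken in the order of their rounds, suffice for (2).
\end{proof}

Applying (1) to the pair $(R,0)$ shows that $R\to R'$ is injective.

\section{Preserving the Miyata property}

We keep the assumptions of Section 2. The value of a reduced pair behaves like an Euler characteristic. To compare values, we use generating sets that need not be presentations.

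\begin{definition}
A \emph{frame of value} $\alpha$ in an $R'$-module $Y$ consists of an $R$-submodule $L$ generating $Y$ over $R'$, and a finite-dimensional $B$-submodule $\Delta$ of $Y$ contained in $L$, such that $L$ is bounded by $\alpha+w(\Delta)$.
\end{definition}

A reduced pair is a frame of value $\rho(M,\Gamma)$ in the module it presents.

\begin{lemma}\label{L:grow}
Let $(L,\Delta)$ be a frame of value $\alpha$ in $Y$.
\begin{enumerate}
\item If $v\in L$, then $(L+vBR,\ \Delta+vB)$ is a frame of value $\alpha$. Any finite subset of $Y$ can be brought into $\Delta$ by finitely many such steps.
\item If $Y$ is presented by a reduced pair $(M,\Gamma)$, then $\rho(M,\Gamma)\le\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $v=ve_j$ and $v\notin\Delta$. Let $\Theta=(\Delta+vB)/\Delta$, and let $N$ be the image of $vA$ in $\Theta$. Then $N$ is a nonzero quotient of $e_jA$, so it is indecomposable, and $\Theta$ is a quotient of $N\otimes_AB$ in which $N$ embeds. The table leaves three possibilities:
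\[
\Theta=N\otimes_AB,\qquad \Theta=N,\qquad\text{or (in Type II)}\quad (N,\Theta)=(E_2,E_{12}).
\]
In each case $[(\Theta/N)\otimes_AR]\le w(\Theta)$; in the third, both sides equal $[C]$. Since $\Delta+vA\subseteq L$, the module $(L+vBR)/L$ is a quotient of $(\Theta/N)\otimes_AR$. Now apply Lemma \ref{L:bound}. The second statement holds because $R$ and $B$ generate $R'$.

(2) Use (1) to arrange that $M\subseteq L$ and $\Gamma\subseteq\Delta$. Choose a chain such that $\Gamma_n$ contains $\Delta$ and a finite generating set of $L$. Now apply (1) in turn to generators of the cyclic modules $N_0,\dots,N_{n-1}$. The resulting frame is exactly $(M_n,\Gamma_n)$. Hence $[M_n]\le\alpha+w(\Gamma_n)$, and $\rho(M,\Gamma)=\rho(M_n,\Gamma_n)\le\alpha$.
\end{proof}

By (2), all reduced pairs presenting a given $T\in\fp R'$ have the same value, which we call $\rho(T)$. It is additive on direct sums.

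\begin{lemma}\label{L:ext}
Let $p:Y\to T$ be a surjection of $R'$-modules with kernel $Y_0$, and let $(M,\Gamma)$ be a reduced pair presenting $T$. There is a finite set $X\subseteq Y_0$ with the following property. If $(L,\Delta)$ is a frame of value $\alpha$ in $Y_0$ and $X\subseteq L$, then $Y$ has a frame $(L',\Delta')$ of value $\alpha+\rho(T)$ such that $L\subseteq L'$, $\Delta'\cong\Delta\oplus\Gamma$, and $p$ induces an isomorphism $L'/L\cong M$.
\end{lemma}

\begin{proof}
Lift $\Gamma$ to an isomorphic $B$-submodule $\widetilde\Gamma$ of $Y$. Choose finitely many generators of $M$ that include a basis of $\Gamma$. Lift them to $Y$, lifting that basis into $\widetilde\Gamma$. Let $X$ consist of the values, at these lifts, of a finite set of defining relations of $M$. Take $L'$ to be generated by $L$ and the lifts, and take $\Delta'=\Delta\oplus\widetilde\Gamma$. Then $L'/L\cong M$, and Lemma \ref{L:bound} applies.
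\end{proof}

The next lemma shows that values detect kernels, provided the kernel misses $\Gamma$.

\begin{lemma}\label{L:kernel}
Let $(M,\Gamma)$ be a reduced pair presenting $T$, and let $g:T\to Y$ be a homomorphism that is injective on $\Gamma$. Then $g(T)$ has a frame of some value $\alpha\le\rho(T)$. If $g$ is not injective, we can take $\alpha<\rho(T)$.
\end{lemma}

\begin{proof}
The frame $(g(M),g(\Gamma))$ has value $\rho(T)$. Suppose $g$ is not injective. Choose a chain such that $\Gamma_n$ contains a nonzero element of $\ker g$, and let $i<n$ be the largest index for which $g$ is injective on $\Gamma_i$.

If $g$ kills some nonzero $m\in M_i$, then $g(M_i)$ is bounded by $[M_i/mR]<[M_i]$. So the frame $(g(M_i),g(\Gamma_i))$ will do.

Assume then that $g$ is injective on $M_i$. The module $\Theta=g(\Gamma_{i+1})/g(\Gamma_i)$ is a proper quotient of $N_i\otimes_AB$ in which $N_i$ embeds. This can happen only in Type II, with $(N_i,\Theta)$ one of
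\[
(E_{12},E_{12}),\qquad(E_2,E_2),\qquad(E_2,E_{12}).
\]
In the first two cases $g(\Gamma_{i+1})\subseteq g(M_i)$. Thus $(g(M_i),g(\Gamma_{i+1}))$ is a frame of value $\rho(T)-w(\Theta)<\rho(T)$.

In the third case, choose $x\in g(\Gamma_{i+1})e_1$ outside $g(\Gamma_i)$. Then $xa=g(y)$ for some $y\in(\Gamma_i\oplus N_i)e_2$ with nonzero component in $N_i$. The module
\[
M'=(M_i\oplus e_1R)/(y,-a)R
\]
maps onto $L=g(M_i)+xR$, which contains $g(\Gamma_{i+1})$. In the exact sequence $M_i\to M'\to C\to0$, the first map is not a split monomorphism. For a retraction would give $y\in M_ia$, whereas $N_i\cong E_2$ is an $A$-direct summand of $M_i$. Hence $[M']<[M_i]+[C]$ by Lemma \ref{L:strict}. Since $w(\Theta)=[C]$, the frame $(L,g(\Gamma_{i+1}))$ has value less than $\rho(T)$.
\end{proof}

Values cannot tell whether a short exact sequence splits over $R'$. For that we need a finite-dimensional space on which to count. Call two modules \emph{stably isomorphic} if they become isomorphic after adding f.g.\ projective summands to each.

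\begin{lemma}\label{L:finite}
Let $T\in\fp R'$. Among the reduced pairs presenting modules stably isomorphic to $T$, choose $(M,\Gamma)$ with $\dim\Gamma$ least, and let it present $\widetilde T$. Then for each $Y\in\fp R'$, the space
\[
H(Y)=\{h|_\Gamma:\ h\in\Hom_{R'}(\widetilde T,Y)\}
\]
is finite-dimensional.
\end{lemma}

\begin{proof}
Let $(M',\Gamma')$ be a reduced pair presenting $Y$. We claim that $h(\Gamma)\subseteq\Gamma'$ for every $h$. If not, there are a chain $(M_j',\Gamma_j')$ in $Y$ and an index $i$ such that $h(\Gamma)$ lies in $\Gamma_{i+1}'$ but not in $\Gamma_i'$. Write
\[
\Gamma_{i+1}'=\Gamma_i'\oplus\Theta,\qquad \Theta=N\otimes_AB=N\oplus D,\qquad M_{i+1}'=M_i'\oplus(D\otimes_AR).
\]
Let $\varphi:\Gamma\to\Theta$ be the component of $h$ in $\Theta$; it is nonzero and $B$-linear. Since $M_{i+1}'$ is an $R$-direct summand of $Y$, we can also project $h$ to an $R$-linear map $\psi:M\to D\otimes_AR$. On $\Gamma$ we have $\psi=\delta\varphi$, where $\delta$ is the projection $\Theta\to D\subseteq D\otimes_AR$.

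Write $\Theta=\varphi(\Gamma)\oplus\Theta^+$ as a $B$-module. The pair
\[
(M^+,\Gamma^+)=\bigl(M\oplus(\Theta^+\otimes_AR),\ \Gamma\oplus\Theta^+\bigr)
\]
presents the direct sum of $\widetilde T$ and the projective module $\Theta^+\otimes_BR'$. Extend $\varphi$ to $\Gamma^+$ by the inclusion of $\Theta^+$, and extend $\psi$ to $M^+$ using $\delta$. Now $\varphi$ is surjective, so we may identify $\Gamma^+$ with $\Gamma_0\oplus\Theta$, where $\Gamma_0=\ker\varphi$ has smaller dimension than $\Gamma$.

The map $D\subseteq\Theta\to M^+$ extends to an $R$-linear section of $\psi$. Hence $M^+=M_0\oplus(D\otimes_AR)$, where $M_0=\ker\psi$ contains the images of $\Gamma_0$ and $N$. In other words, $(M^+,\Gamma^+)$ is an expansion of $(M_0,\Gamma_0)$. So $(M_0,\Gamma_0)$ presents a module stably isomorphic to $T$. Reducing this pair contradicts the choice of $\Gamma$.
\end{proof}

\begin{theorem}\label{T:Miyata}
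The algebra $R'$ has the Miyata property.
\end{theorem}

\begin{proof}
Let $T_1\xrightarrow{f}T_2\xrightarrow{p}T_3\to0$ be exact in $\fp R'$.

\medskip
\noindent\textbf{Step 1.} \emph{If $\pi:T_2\to T_1\oplus T_3$ is surjective, then $\pi$ and $f$ are injective.}

Choose reduced pairs $(M_k,\Gamma_k)$ presenting the $T_k$. We argue by induction on $(\dim\Gamma_2,\dim\Gamma_1)$, ordered lexicographically.

Suppose that $\Gamma_0=\Gamma_2\cap\ker\pi$ is nonzero, and put $Z=\Gamma_0R'$. Let $\bar f:T_1\to T_2/Z$ be induced by $f$, with cokernel $\overline T_3=T_3/p(Z)$. Then $\pi$ induces surjections
\[
T_2/Z\longrightarrow T_1\oplus T_3\longrightarrow T_1\oplus\overline T_3.
\]
The module $T_2/Z$ has a reduced pair whose $B$-module is smaller than $\Gamma_2$. By induction, both $\bar f$ and the displayed composite are injective. The second fact gives $p(Z)=0$, that is, $Z\subseteq f(T_1)$. The first then gives $Z=0$, a contradiction. So $\pi$ is injective on $\Gamma_2$.

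Suppose next that $\Gamma_0=\Gamma_1\cap\ker f$ is nonzero. Then $f$ factors through $\overline T_1=T_1/\Gamma_0R'$. By induction the composite $T_2\to T_1\oplus T_3\to\overline T_1\oplus T_3$ is injective, which is impossible. So $f$ is injective on $\Gamma_1$.

By Lemma \ref{L:kernel}, the module $T_1\oplus T_3$ has a frame of value $\alpha\le\rho(T_2)$, and $f(T_1)$ has a frame of value $\beta\le\rho(T_1)$. These inequalities can be taken strict if $\pi$, respectively $f$, is not injective. Lemmas \ref{L:grow} and \ref{L:ext} give
\[
\rho(T_1)+\rho(T_3)\ \le\ \alpha\ \le\ \rho(T_2)\ \le\ \beta+\rho(T_3)\ \le\ \rho(T_1)+\rho(T_3).
\]
As $\le$ is a partial order, no inequality is strict. This completes Step 1.

\medskip
Now assume $T_2\cong T_1\oplus T_3$. By Step 1, we may regard $T_1$ as a submodule of $T_2$.

\medskip
\noindent\textbf{Step 2.} \emph{The map $p$ has an $R$-linear section.}

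Apply Lemma \ref{L:ext} to $p$, taking for $(L,\Delta)$ a term of a chain in $T_1$ that contains the finite set $X$. We get an exact sequence $0\to L\to L'\to M_3\to0$ in $\fp R$. By Lemma \ref{L:grow}(2),
\[
[L']-w(\Delta)-w(\Gamma_3)\ \ge\ \rho(T_2)\ =\ \rho(T_1)+\rho(T_3)\ =\ [L]+[M_3]-w(\Delta)-w(\Gamma_3).
\]
So the sequence splits, by Lemma \ref{L:strict}. This gives a section of $p$ over $M_3$. The remaining summands $D\otimes_AR$ of $T_3$ in Lemma \ref{L:normal}(1) also lift to $T_2$, because the modules $D\otimes_AR'$ are projective.

\medskip
\noindent\textbf{Step 3.} \emph{The map $p$ has an $R'$-linear section.}

Apply Lemma \ref{L:finite} to $T_3$, obtaining $\widetilde T$, $(M,\Gamma)$ and the additive functor $H$. A map $\widetilde T\to T_3$ that kills $\Gamma$ is the same thing as an $R$-linear map $M/\Gamma R\to T_3$. By Step 2, it therefore lifts to a map $\widetilde T\to T_2$ that kills $\Gamma$. It follows that
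\[
0\longrightarrow H(T_1)\longrightarrow H(T_2)\longrightarrow H(T_3)
\]
is exact. Indeed, if $ph$ kills $\Gamma$, we can subtract such a lift of $ph$ from $h$ and obtain a map into $T_1$ with the same restriction to $\Gamma$.

These spaces are finite-dimensional, and $H(T_2)\cong H(T_1)\oplus H(T_3)$. Hence the last map is surjective. So every map $\widetilde T\to T_3$ is the sum of one that lifts to $T_2$ and one that kills $\Gamma$, and therefore lifts to $T_2$. Since $T_3$ is a direct summand of $\widetilde T\oplus P$ for some projective $P$, the identity map of $T_3$ lifts as well.
\end{proof}

\section{Unit-regular rings with a prescribed intersection}

For an element $a$ of a ring $S$, let
\[
S\{a\}=S\langle u,u^{-1}\mid aua=a\rangle
\]
be the ring obtained by freely adjoining a unit inner inverse of $a$. When $S$ is an $F$-algebra, we can form this either among rings or among $F$-algebras. We use the second meaning in the next proposition. The two agree when $F$ is a prime field.

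\begin{proposition}\label{P:one}
Let $S$ be an $F$-algebra with the Miyata property, and let $a\in S$. Then $S\to S\{a\}$ is injective, and $S\{a\}$ has the Miyata property.
\end{proposition}

\begin{proof}
Giving a unit $u$ with $aua=a$ is equivalent to giving
\begin{itemize}
\item an element $q$ with $aqa=a$ and $qaq=q$, and
\item elements $v,v'$ in the appropriate corners with $vv'=1-qa$ and $v'v=1-aq$.
\end{itemize}
The correspondence is $q=uau$, $v=u-q$, $v'=u^{-1}-a$, with inverse $u=q+v$. So we can construct $S\{a\}$ in two steps.

First let $S_1=S\langle q\mid aqa=a,\ qaq=q\rangle$. If $a=0$, then $S_1=S$. If $aS=S$, then $a$ is a unit by Lemma \ref{L:sf}, and again $S_1=S$. Otherwise $M_2(S_1)$ is the Type II extension of $M_2(S)$ in which $e_1,e_2$ are the diagonal matrix units, $e_3=0$, and $a$ is placed in position $(1,2)$. By Theorem \ref{T:Miyata}, in all cases $S_1$ contains $S$ and has the Miyata property.

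If one of $1-aq$ and $1-qa$ is zero, then both are, by Lemma \ref{L:sf}, and $S\{a\}=S_1$. Otherwise $M_2(S\{a\})$ is the Type I extension of $M_2(S_1)$ given by
\[
e_1=\operatorname{diag}(1-aq,\,0),\qquad e_2=\operatorname{diag}(0,\,1-qa),\qquad e_3=1-e_1-e_2.
\]
The classes belonging to $e_1$ and $e_2$ agree in $\G(M_2(S_1))$ because $aqS_1\cong qaS_1$. Apply Theorem \ref{T:Miyata} once more.
\end{proof}

Call $S'$ a \emph{free extension} of a ring $S$ if it is obtained from $S$ by a well-ordered sequence of steps $S_\lambda\to S_\lambda\{a_\lambda\}$, taking direct limits at limit ordinals.

\begin{proposition}\label{P:free}
Let $R$ be a stably finite regular ring, $S$ a free extension of $R$, and $S'$ a free extension of $S$. Then $S\to S'$ is injective.
\end{proposition}

\begin{proof}
We reduce to algebras over prime fields. For each prime $p$, there is a central idempotent $\varepsilon_p\in R$ with $pR=(1-\varepsilon_p)R$. Since $p\varepsilon_p=0$ and $1-\varepsilon_p\in pR$, these idempotents are orthogonal, and they remain central in any ring $U$ receiving a homomorphism from $R$. Define the \emph{stalks} of $U$ by
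\[
U_{(p)}=\varepsilon_pU,\qquad U_{(0)}=U\Big/\sum_p\varepsilon_pU.
\]
They are algebras over $\mathbb F_p$ and $\mathbb Q$, and $U$ embeds in their product. Passing to a stalk commutes with $U\mapsto U\{a\}$ and with direct limits.

Each $R_{(p)}$ is a direct factor of $R$, and $R_{(0)}$ is a direct limit of direct factors. So the stalks of $R$ are stably finite and regular, and they have the Miyata property by Lemma \ref{L:sf}. By Proposition \ref{P:one} and transfinite induction, the stalks of every ring in the sequence leading from $R$ to $S'$ have the Miyata property, and all the maps between them are injective.
\end{proof}

To recover $R$ as an intersection, we adjoin many independent unit inner inverses for each element and then discard them one at a time. Bergman uses a similar device for modules in \cite{B13}.

\begin{proof}[Proof of Theorem A]
Each of (c), (d), (e) implies (b), since an inverse limit is a subring of a direct product. Also (b) implies (a), because unit-regular rings are stably finite \cite[Proposition 5.2]{VNRR}.

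Assume (a). For a set $I$, define $Q_0(I)=R$. Obtain $Q_{n+1}(I)$ from $Q_n(I)$ by freely adjoining a unit inner inverse $u_{n,i,a}$ of $a$ for every $i\in I$ and every $a\in Q_n(I)$. By Proposition \ref{P:free}, the rings $Q_n(I)$ form an ascending chain. Its union $Q(I)$ is unit-regular when $I\ne\emptyset$.

Suppose $I\subseteq I'$. By induction on $n$, the generators and relations of $Q_n(I)$ over $R$ are among those of $Q_n(I')$. So $Q_n(I')$ is a free extension of $Q_n(I)$, and contains it by Proposition \ref{P:free}. We may therefore regard every $Q(I)$ with $I\subseteq\Z$ as a subring of $Q(\Z)$. Another induction on $n$ shows that each element of $Q(\Z)$ lies in $Q(I)$ for some finite $I$.

\medskip
\noindent\textbf{Claim.} \emph{If $I$ and $J$ are disjoint nonempty subsets of $\Z$, then $Q(I)\cap Q(J)=R$.}

The generators of $Q(I)$ and $Q(J)$ over $R$ form disjoint sets. Hence the coproduct $S$ of these two rings over $R$ is a free extension of $R$, and $Q(I\cup J)$ is a free extension of $S$. By Proposition \ref{P:free}, it suffices to compute the intersection in $S$.

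Put $Q=Q(I)$. Since $Q$ is unit-regular, we can choose images for the adjoined units in succession, and so obtain a homomorphism $\gamma:Q(J)\to Q$ that is the identity on $R$. Consider the two homomorphisms
\[
\alpha(x)=(x,0),\qquad\beta(x)=(x,\ x\otimes1-1\otimes x)
\]
from $Q$ to the square-zero extension $Q\ltimes(Q\otimes_RQ)$. They agree on $R$. Each of them combines with $\alpha\gamma$ to give a homomorphism on $S$. So for $x\in Q(I)\cap Q(J)$ we get $\alpha(x)=\alpha\gamma(x)=\beta(x)$. Thus $x\otimes1=1\otimes x$, and $\bar x\otimes1=0$ in $(Q/R)\otimes_RQ$. All $R$-modules are flat, so $Q/R\to(Q/R)\otimes_RQ$ is injective. Hence $x\in R$, proving the Claim.

\medskip
The unit-regular rings $Q(\{m,m+1,\dots\})$, for $m\ge1$, form a descending sequence. An element of their intersection lies in $Q(I)$ for some finite $I$, and also in $Q(J)$ for some $J$ disjoint from $I$. So the intersection is $R$, which proves (c).

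For (d), fix an inner inverse operation on $R$. Extend it to the first ring of the sequence by choosing, for each $a\notin R$, an inner inverse in the last ring that contains $a$. Every ring of the sequence is closed under this operation. (This is the argument of \cite[Lemma 4.4]{AGOPP}.)

Finally, the shift $i\mapsto i+1$ induces an automorphism of $Q(\Z)$ that fixes $R$ and carries $Q(I)$ onto $Q(I+1)$. A fixed element lies in $Q(I)\cap Q(I+m)$ for some finite $I$ and all $m$. It belongs to $R$ by the Claim, which proves (e).
\end{proof}

\begin{remark}
Regularity is not essential. \emph{Every $F$-algebra $R$ with the Miyata property is the intersection of a descending sequence of unit-regular $F$-algebras.} Work among $F$-algebras, and use Proposition \ref{P:one} in place of Proposition \ref{P:free}. Only the appeal to flatness needs replacing. Lemma \ref{L:normal}(1) provides a right linear retraction at each step, hence a right $R$-linear retraction $\epsilon:Q\to R$. Applying $y\otimes z\mapsto\epsilon(y)z$ to the equation $x\otimes1=1\otimes x$ gives $x=\epsilon(x)\in R$.

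For instance, every finite-dimensional algebra has the Miyata property, as one sees by counting the dimensions of the $T_k$ and of the $\Hom(T_3,T_k)$. The limits obtained in \cite[Constructions 4.1 and 4.2]{AGOPP} are two special cases.
\end{remark}

\section{Properties that are degraded}

Stably finite regular rings can have very bad factor rings. We recall the construction of Tyukavkin and of Goodearl, Menal and Moncasi \cite{GMM}; see also \cite[Section 8]{AGOPP}. Let $\mathbb B(F)$ be the algebra of row-and-column-finite $\omega\times\omega$ matrices over $F$. The sequences in $\prod_nM_n(F)$ whose rows and columns stabilize form a subalgebra. Taking limits defines a homomorphism $t$ from this subalgebra onto $\mathbb B(F)$, and the kernel of $t$ is a regular ideal. Moreover, every countable-dimensional $F$-algebra embeds in $\mathbb B(F)$ \cite[Proposition 2.1]{GMM}.

\begin{corollary}\label{C:quot}
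Every countable-dimensional regular algebra $S$ over a field is a homomorphic image of an inverse limit, in $\mathbf{Reg}$, of unit-regular rings.
\end{corollary}

\begin{proof}
Embed $S$ in $\mathbb B(F)$, and let $R=t^{-1}(S+F1)$. This ring maps onto $S$, and it is regular by \cite[Lemma 1.3]{VNRR}. It is stably finite because it is a subring of $\prod_nM_n(F)$. Apply Theorem A.
\end{proof}

\begin{corollary}
There is an inverse limit in $\mathbf{Reg}$ of a sequence of unit-regular rings that has infinite stable rank and is not strongly separative.
\end{corollary}

\begin{proof}
Choose a countable regular subalgebra $S$ of $\End_{\mathbb Q}(\mathbb Q^{(\omega)})$ with $S\oplus S\cong S$ as $S$-modules. Then $S$ has infinite stable rank and is not strongly separative. Finite stable rank and strong separativity both pass to factor rings of regular rings \cite{AGOP}. So the limit given by Corollary \ref{C:quot} has neither property.
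\end{proof}

Unit-regular rings are strongly separative, so this answers both versions of \cite[Question 8.1]{AGOPP}. It also improves \cite[Construction 4.7]{AGOPP}, where the terms of the sequence have stable rank $2$.

\begin{corollary}\label{C:SP}
The following statements are equivalent.
\begin{enumerate}
\item Every regular ring is separative.
\item Every regular inverse limit of separative regular rings is separative.
\item Every inverse limit in $\mathbf{Reg}$ of a sequence of unit-regular rings is separative.
\end{enumerate}
\end{corollary}

\begin{proof}
Only (3)$\Rightarrow$(1) needs proof. Suppose $X^2\cong X\oplus Y\cong Y^2$ but $X\not\cong Y$ over some regular ring $U$. Form the stalks of $U$ as in Proposition \ref{P:free}. An isomorphism between $X$ and $Y$ over $U_{(0)}$ would be defined over $(1-\varepsilon)U$, where $\varepsilon$ is a finite sum of the $\varepsilon_p$. So $X$ and $Y$ remain non-isomorphic over some stalk, which is a regular algebra over a prime field. The finitely many matrix entries that describe $X$, $Y$ and the two isomorphisms lie in a countable regular subalgebra $S$ of this stalk. Then $S$ is not separative. Separativity passes to factor rings of regular rings \cite{AGOP}, so Corollary \ref{C:quot} contradicts (3).
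\end{proof}

\section{Surjective connecting maps}

The connecting maps in Theorem A are inclusions. For surjections the situation is reversed. Separative exchange rings are closed under factor rings, corners and matrix rings \cite{AGOP}, and we need three further facts about such a ring $S$.

\medskip
\noindent$\bullet$ Every class in $K_1(S)$ is represented by a unit of $S$ \cite[Theorem 2.8]{AGOR}.

\medskip
\noindent$\bullet$ For an ideal $J$, a unit of $S/J$ lifts to a unit of $S$ if its class is killed by the connecting map $K_1(S/J)\to K_0(J)$ \cite[Theorem 2.4]{Per}. In particular, it lifts if its class comes from $K_1(S)$.

\medskip
\noindent$\bullet$ An ideal generated by finitely many idempotents is generated by a single idempotent \cite[Lemma 2.1]{AGOR}.

\medskip
Arbitrary units need not lift, so arbitrary isomorphisms cannot be lifted through an inverse system. We will lift only those that have the right $K_1$-class. The next lemma allows the lifting to continue indefinitely.

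\begin{lemma}\label{L:K1}
Let $J$ be an ideal of a separative exchange ring $S$. Every unit of $S/J$ with trivial $K_1$-class lifts to a unit of $S$ with trivial $K_1$-class.
\end{lemma}

\begin{proof}
The given unit lifts to some unit of $S$. To correct the class of this lift, it suffices to represent each $\kappa$ in the kernel of $K_1(S)\to K_1(S/J)$ by a unit in $1+J$. Since elementary matrices lift, $\kappa$ is represented by an invertible matrix congruent to the identity modulo $J$.

Let $J_0$ be the ideal generated by the idempotents of $J$. For $x\in J$, the exchange property gives an idempotent $e\in xS$ with $1-e\in(1-x)S$. So $1-x$ is right invertible modulo $J_0$, and $J/J_0$ lies in the Jacobson radical of $S/J_0$. By Gaussian elimination, the image of $\kappa$ in $K_1(S/J_0)$ is represented by a unit in $1+J/J_0$. This unit lifts to a unit of $S$, necessarily in $1+J$. After subtracting the class of the lift, we may assume that $\kappa$ vanishes in $K_1(S/J_0)$.

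Thus $\kappa=[1+x]$, where the entries of the matrix $x$ lie in $SeS$ for some idempotent $e\in J$. Write $x=yz$, where $y$ and $z$ are rectangular matrices with entries in $Se$ and $eS$ respectively. Then $1+zy$ is invertible and has the same class as $1+yz$. As $zy$ has entries in $eSe$, the class $\kappa$ comes from $K_1(eSe)$. So $\kappa=[v+1-e]$ for some unit $v$ of $eSe$.
\end{proof}

\begin{theorem}\label{T:surj}
Let $R=\varprojlim R_i$ be the limit of a sequence of separative exchange rings with surjective connecting maps. Let $X,Y,Z$ be f.g.\ projective $R$-modules with $X\oplus Z\cong Y\oplus Z$, where $Z$ is a direct summand of some $X^n$. If $X\otimes_RR_i\cong Y\otimes_RR_i$ for all $i$, then $X\cong Y$.
\end{theorem}

\begin{proof}
Fix an isomorphism $\theta:X\oplus Z\to Y\oplus Z$, and let a subscript $i$ denote extension of scalars to $R_i$. The rings $S_i=\End(X_i)$ are separative exchange rings, and the maps $S_{i+1}\to S_i$ are surjective. By Morita invariance, $u\mapsto u\oplus1$ induces an isomorphism
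\[
K_1(S_i)\cong K_1(\End(X_i\oplus Z_i)).
\]
Call an isomorphism $\varphi:X_i\to Y_i$ \emph{matched} if $\theta_i^{-1}(\varphi\oplus1)$ has trivial class in this group.

Matched isomorphisms exist for every $i$, since any isomorphism $X_i\to Y_i$ can be corrected by a unit of $S_i$. Two of them differ by a unit of $S_i$ with trivial class. A matched isomorphism at level $i+1$ induces one at level $i$.

Given a matched $\varphi_i$, choose any matched $\psi$ at level $i+1$, inducing $\bar\psi$ at level $i$. Then $\varphi_i=\bar\psi\bar u$ for a unit $\bar u\in S_i$ with trivial class. By Lemma \ref{L:K1}, lift $\bar u$ to a unit $u\in S_{i+1}$ with trivial class. Now $\varphi_{i+1}=\psi u$ is a matched lift of $\varphi_i$. In this way we get a compatible sequence of isomorphisms. Describing $X$ and $Y$ by idempotent matrices over $R$, we see that the $\varphi_i$ and their inverses define an isomorphism $X\cong Y$.
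\end{proof}

\begin{proof}[Proof of Theorem B]
The limit is an exchange ring by \cite[Theorem 1.4]{PP}. If $X\oplus X\cong X\oplus Y\cong Y\oplus Y$, then $X_i\cong Y_i$ for all $i$, and Theorem \ref{T:surj} applies with $Z=X$. If the $R_i$ are strongly separative, the first of the two isomorphisms is enough for this argument.
\end{proof}

\begin{remark}
In \cite[Example 7.3]{AGOPP} there are two non-isomorphic projective modules over a surjective limit that become isomorphic at every level. So the stable isomorphism in Theorem \ref{T:surj} cannot be omitted. The authors of that example ask whether a more elaborate construction of the same kind could produce a non-separative ring. By Theorem B, it cannot do so as long as the terms of the sequence are separative. On the other hand, Corollary \ref{C:SP} shows that a search among limits with injective connecting maps loses no generality at all.
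\end{remark}

\end{document}
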